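\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\AF}{\mathcal{AF}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dH}{\dim_{\mathrm{H}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Rem}[Le]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the martingale van Schaftingen theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the Besov--Lorentz embedding for Sobolev martingales due to Ayoush, Stolyarov, and Wojciechowski. It rests on one linear recursion and needs no classification of atoms, stopping times, or interpolation. A weighted form of the recursion also yields their sharp dimension estimate and their trace theorems.
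\end{abstract}

\section{Introduction}

The Hardy--Littlewood--Sobolev inequality fails on~$L_1(\R^d)$, as one sees by testing it on approximations of a point mass. It may survive on a subspace that stays away from point masses. The Gagliardo--Nirenberg inequality for gradients is the oldest example. Bourgain and Brezis~\cite{BB} treated divergence-free fields, and van Schaftingen~\cite{vS} characterized the differential operators for which the limiting Sobolev inequality holds.

Ayoush, Stolyarov, and Wojciechowski~\cite{ASW} found the same effect in a martingale model that goes back to Janson~\cite{Janson}. Their proof splits the atoms of the filtration into convex and flat ones, controls flat atoms by a stability lemma for the triangle inequality, arranges them into trees, and charges each tree to a convex atom. Stolyarov carried this scheme over to~$\R^d$ in~\cite{HLS} and~\cite{Aniso}. In~\cite{Trace} he replaced the trees with a Bellman function in the related trace problem. That argument still uses the two kinds of atoms and the stability lemma.

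We show that the embedding theorem of~\cite{ASW} requires none of these tools. The original proof compares the masses of the sons of an atom with the mass of the atom itself, which gives a gain only when the atom is flat. We compare them with \emph{the sum of their own norms}. This gives a gain on every atom, and the error terms telescope. The telescoping identity is taken from~\cite{ASW}. The new point is this comparison, which we have not met in the literature on the problem. All the theorems stated below are from~\cite{ASW}, and no result of that paper is used in their proofs.

\subsection{The martingale model}

Fix~$m\geq 2$ and~$\ell\geq1$. Let~$\T=\{1,\ldots,m\}^{\mathbb N}$ carry the uniform product probability, and let~$\F_n$ be the algebra generated by the first~$n$ coordinates. We write~$\AF_n$ for the set of its atoms and~$\omega_1,\ldots,\omega_m\in\AF_{n+1}$ for the sons of~$\omega\in\AF_n$. The symbol~$\sum_\omega$ stands for the sum over the atoms of all generations. The Euclidean norm on~$\R^\ell$ is~$\|\cdot\|$, and~$p'=p/(p-1)$.

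Let~$W$ be a linear space of~$m$-tuples~$(b_1,\ldots,b_m)$ of vectors in~$\R^\ell$ such that~$\sum_jb_j=0$. The space~$\W$ consists of the~$\R^\ell$-valued martingales~$F$, with differences~$f_n=F_n-F_{n-1}$, for which
\begin{equation*}
\|F\|_{L_1}=\sup_n\E\|F_n\|<\infty\qquad\text{and}\qquad
\big(f_{n+1}(\omega_j)\big)_{j=1}^m\in W\quad\text{for all }n\geq 0,\ \omega\in\AF_n.
\end{equation*}
To such a martingale we attach the masses
\begin{equation*}
\mu(\omega)=m^{-n}F_n(\omega),\qquad\omega\in\AF_n.
\end{equation*}
They satisfy~$\mu(\omega)=\sum_j\mu(\omega_j)$ and extend to a finite vector measure~$\mu$ on~$\T$. The Riesz potential of~$F$ is~$\I_\alpha[F]=\sum_{n\geq1}m^{-\alpha n}f_n$.

\subsection{The embedding theorem}

For~$v\in\R^m$ and~$a\in\R^\ell$, put~$v\otimes a=(v_1a,\ldots,v_ma)$. As in~\cite{ASW}, the space~$W$ satisfies the {\bf second structural condition} if it contains no non-zero tuple~$v\otimes a$ in which~$m-1$ coordinates of~$v$ coincide. We use the Lorentz norm
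\begin{equation*}
\|g\|_{L_{p,1}}=\frac1p\int_0^1t^{\frac1p-1}g^*(t)\,dt,
\end{equation*}
where~$g^*$ is the decreasing rearrangement of~$\|g\|$. It makes~$L_{p,1}$ a Banach space, see~\cite{Lorentz}.

\begin{Th}\label{Main}
Let~$W$ satisfy the second structural condition and let~$1<p<\infty$. Then
\begin{equation}\label{MainIneq}
\sum_{n\geq1}m^{-n/p'}\|f_n\|_{L_{p,1}}\lesssim\|F\|_{L_1},\qquad F\in\W,
\end{equation}
with a constant that depends on~$W$ and~$p$ only. In particular,~$\I_{1/p'}$ maps~$\W$ to~$L_{p,1}$ continuously.
\end{Th}

This is the main result of~\cite{ASW} in its strongest form (Theorem~1.9 and inequality~(1.6) in the arXiv version). The complete proof occupies Sections~\ref{SLin} and~\ref{SMain}.

\subsection{Dimension and traces}

The method also gives the two companion results of~\cite{ASW}. We prove them in Section~\ref{SSharp}, which is not needed for Theorem~\ref{Main}.

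Let~$P$ be the set of probability vectors~$\pi\in\R^m$ such that~$(\pi_j-\frac1m)_{j=1}^m\otimes a\in W$ for some unit vector~$a$. This set is compact and contains the uniform distribution. Put
\begin{equation*}
h=\min_{\pi\in P}\frac{H(\pi)}{\log m},\qquad H(\pi)=-\sum_{j=1}^m\pi_j\log\pi_j.
\end{equation*}
In the notation of~\cite{ASW}, we have~$\pi_j=(1+v_j)/m$ and~$h=1+\kappa'(1)/\log m$. Give~$\T$ the usual ultrametric, in which~$\omega\in\AF_n$ has diameter~$|\omega|=m^{-n}$. The lower Hausdorff dimension~$\dH\mu$ is the infimum of~$\dH E$ over the Borel sets~$E$ with~$\mu(E)\neq0$.

\begin{Th}\label{Dim}
For any~$W$ and any~$F\in\W$, we have~$\dH\mu\geq h$. Equality holds for some~$F\in\W$.
\end{Th}

\begin{Th}\label{Tr}
Let~$1\leq p<\infty$, and let~$\nu$ be a non-negative measure with~$\nu(\omega)^{1/p}\leq K|\omega|^{1-\alpha}$ for all atoms~$\omega$. If~$p>1$, assume the second structural condition. If~$p=1$, assume~$\alpha>1-h$. Then
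\begin{equation*}
\|\I_\alpha[F]\|_{L_p(\nu)}\lesssim K\|F\|_{L_1},\qquad F\in\W.
\end{equation*}
\end{Th}

\section{Linear algebraic part}\label{SLin}

For a finite family~$x=(x_i)$ of vectors, write~$|x|_q=(\sum_i\|x_i\|^q)^{1/q}$. We add the constant tuples to~$W$:
\begin{equation*}
X=\big\{(a+b_1,\ldots,a+b_m)\;\big|\;a\in\R^\ell,\ b\in W\big\}.
\end{equation*}
A martingale bounded in~$L_1$ belongs to~$\W$ exactly when all the tuples
\begin{equation*}
x_\omega=\big(\mu(\omega_1),\ldots,\mu(\omega_m)\big)
\end{equation*}
lie in the linear space~$X$.

\begin{Le}\label{Gap}
Let~$W$ satisfy the second structural condition and let~$1<q<\infty$. There is~$\theta<1$ such that~$|x|_q\leq\theta|x|_1$ for all~$x\in X$.
\end{Le}

\begin{proof}
No tuple in~$X$ has exactly one non-zero entry. Indeed, if~$e_i\otimes a\in X$ with~$a\ne0$, then subtracting the mean gives~$\big(e_i-\frac1m(1,\ldots,1)\big)\otimes a\in W$, which is forbidden. Hence~$|x|_q<|x|_1$ for every non-zero~$x\in X$. Let~$\theta$ be the maximum of~$|x|_q$ on the compact set~$\{x\in X\mid|x|_1=1\}$.
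\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{SMain}

\subsection{Summation over generations}

Let~$\mu_n=(\mu(\omega))_{\omega\in\AF_n}$, and let
\begin{equation*}
\Delta(\omega)=|x_\omega|_1-\|\mu(\omega)\|\geq0
\end{equation*}
be the defect in the triangle inequality at~$\omega$. Since~$\sum_{\omega\in\AF_n}\Delta(\omega)=|\mu_{n+1}|_1-|\mu_n|_1$ and~$|\mu_n|_1=\E\|F_n\|$, we have
\begin{equation}\label{Tele}
\|\mu(\T)\|+\sum_\omega\Delta(\omega)=\|F\|_{L_1}.
\end{equation}

\begin{Le}\label{Sum}
With~$W$,~$q$, and~$\theta$ as in Lemma~\ref{Gap}, every~$F\in\W$ satisfies
\begin{equation*}
\sum_{n\geq0}|\mu_n|_q\leq\frac{\|F\|_{L_1}}{1-\theta}.
\end{equation*}
\end{Le}

\begin{proof}
Lemma~\ref{Gap} says that~$|x_\omega|_q\leq\theta\big(\|\mu(\omega)\|+\Delta(\omega)\big)$. Take the~$\ell_q$-norm over~$\omega\in\AF_n$. By the triangle inequality and the bound of the~$\ell_q$-norm by the~$\ell_1$-norm,
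\begin{equation}\label{Rec}
|\mu_{n+1}|_q\leq\theta|\mu_n|_q+\theta\sum_{\omega\in\AF_n}\Delta(\omega).
\end{equation}
Sum this over~$n<N$ and add~$|\mu_0|_q=\|\mu(\T)\|$. By~\eqref{Tele}, the finite sum~$S_N=\sum_{n\leq N}|\mu_n|_q$ satisfies~$S_N\leq\theta S_N+\|F\|_{L_1}$.
\end{proof}

\subsection{Passage to the Lorentz norm}

Define~$q\in(1,p)$ by~$q'=2p'$. Fix~$n$, and let~$c_1\geq c_2\geq\ldots$ be the numbers~$\|\mu(\omega)\|$,~$\omega\in\AF_n$. The rearrangement~$F_n^*$ equals~$m^nc_k$ on~$((k-1)m^{-n},km^{-n})$. Since~$(k-1)^{1/p}\geq(k-1)k^{-1/p'}$, H\"older's inequality gives
\begin{equation*}
m^{-n/p'}\|F_n\|_{L_{p,1}}=\sum_kc_k\big(k^{1/p}-(k-1)^{1/p}\big)\leq\sum_kc_kk^{-1/p'}
\leq\Big(\sum_{k\geq1}k^{-2}\Big)^{1/q'}|\mu_n|_q\leq2|\mu_n|_q.
\end{equation*}
Therefore, by Lemma~\ref{Sum},
\begin{equation*}
\sum_{n\geq1}m^{-n/p'}\|f_n\|_{L_{p,1}}\leq2\sum_{n\geq0}m^{-n/p'}\|F_n\|_{L_{p,1}}\leq\frac{4}{1-\theta}\|F\|_{L_1}.
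\end{equation*}
This is~\eqref{MainIneq}. In particular, the series defining~$\I_{1/p'}[F]$ converges absolutely in~$L_{p,1}$, and the theorem is proved.\qed

\begin{Rem}
Since~$|\mu_n|_p=m^{-n/p'}\|F_n\|_{L_p}$, Lemma~\ref{Sum} with~$q=p$ already gives the Besov embedding~$\sum_nm^{-n/p'}\|f_n\|_{L_p}\lesssim\|F\|_{L_1}$ of~\cite{ASW}. Deducing the Lorentz estimate from a Besov estimate with a smaller exponent is a known device; see Subsection~1.2 of~\cite{Aniso} for its Euclidean form.
\end{Rem}

\section{Proofs of Theorems~\ref{Dim} and~\ref{Tr}}\label{SSharp}

\subsection{A weighted recursion}

To reach the threshold~$h$, we need the best contraction factor, while the constant in front of the defect may be large. The next lemma plays the role of Lemma~2.1 in~\cite{ASW}. Put~$D(x)=|x|_1-\|\sum_jx_j\|$, so that~$\Delta(\omega)=D(x_\omega)$.

\begin{Le}\label{SharpGap}
For any real~$\beta<h$, there exist~$q>1$,~$\theta\in(0,1)$, and~$C>0$ such that
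\begin{equation}\label{SharpIneq}
m^{\beta/q'}|x|_q\leq\theta\Big\|\sum_jx_j\Big\|+CD(x),\qquad x\in X.
\end{equation}
\end{Le}

\begin{proof}
The function~$\varphi(q,\pi)=m^{\beta(q-1)}\sum_j\pi_j^q$ equals one at~$q=1$. Its derivative in~$q$ is continuous on the compact set~$[1,2]\times P$, and at~$q=1$ it equals~$\beta\log m-H(\pi)<0$. So we may fix~$q>1$ and~$\theta<1$ such that
\begin{equation}\label{OnP}
m^{\beta/q'}|\pi|_q=\varphi(q,\pi)^{1/q}<\theta,\qquad\pi\in P.
\end{equation}
By homogeneity, it suffices to check~\eqref{SharpIneq} on the compact set
\begin{equation*}
Y=\Big\{x\in X\;\Big|\;|x|_1=1,\ m^{\beta/q'}|x|_q\geq\theta\Big\|\sum_jx_j\Big\|\Big\}.
\end{equation*}
If~$x\in X$,~$|x|_1=1$, and~$D(x)=0$, then the~$x_j$ are non-negative multiples of one unit vector~$a$. Thus~$x=\pi\otimes a$ with~$\pi\in P$, and~$x\notin Y$ by~\eqref{OnP}. Consequently,~$D\geq c>0$ on~$Y$, and~$C=m^{\beta/q'}/c$ works.
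\end{proof}

The weight~$u^{1/q'}$ and the use of H\"older's inequality in the next lemma correspond to the middle term of the Bellman function in Section~4 of~\cite{Trace}.

\begin{Le}\label{Weighted}
Let~$\beta,q,\theta,C$ be as in Lemma~\ref{SharpGap}. Let~$u$ be a non-negative function on the set of atoms such that~$\sum_ju(\omega_j)\leq m^\beta u(\omega)$ for all~$\omega$. Then, for~$F\in\W$,
\begin{equation}\label{WeightedIneq}
(1-\theta)\sum_\omega\|\mu(\omega)\|u(\omega)^{1/q'}\leq\|\mu(\T)\|u(\T)^{1/q'}+C\sum_\omega\Delta(\omega)u(\omega)^{1/q'}.
\end{equation}
\end{Le}

\begin{proof}
By H\"older's inequality and~\eqref{SharpIneq},
\begin{equation*}
\sum_j\|\mu(\omega_j)\|u(\omega_j)^{1/q'}\leq|x_\omega|_q\big(m^\beta u(\omega)\big)^{1/q'}\leq\big(\theta\|\mu(\omega)\|+C\Delta(\omega)\big)u(\omega)^{1/q'}.
\end{equation*}
Sum over the atoms of generations less than~$N$, add the term for~$\T$, and absorb the terms with~$\theta$ as in Lemma~\ref{Sum}. Then let~$N\to\infty$.
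\end{proof}

\subsection{Proof of Theorem~\ref{Tr}}

By the triangle inequality, it is enough to bound~$\sum_{n\geq0}m^{-\alpha n}\|F_n\|_{L_p(\nu)}$. We have
\begin{equation*}
m^{-\alpha n}\|F_n\|_{L_p(\nu)}=K\Big(\sum_{\omega\in\AF_n}\|\mu(\omega)\|^pu(\omega)\Big)^{1/p},\qquad\text{where}\quad u(\omega)=\frac{\nu(\omega)}{K^p|\omega|^{(1-\alpha)p}}\leq1.
\end{equation*}
If~$p>1$, this is at most~$K|\mu_n|_p$, and Lemma~\ref{Sum} applies. If~$p=1$, then~$u$ satisfies the hypothesis of Lemma~\ref{Weighted} with~$\beta=1-\alpha<h$. Since~$u\leq u^{1/q'}\leq1$, formulas~\eqref{WeightedIneq} and~\eqref{Tele} give~$\sum_\omega\|\mu(\omega)\|u(\omega)\lesssim\|F\|_{L_1}$.\qed

\subsection{Proof of Theorem~\ref{Dim}}

Dimension bounds have been derived from embedding and trace estimates before; see~\cite{ASW} and~\cite{SS}. Here we apply Lemma~\ref{Weighted} to a weight built from an economical cover, as is customary for Hausdorff content.

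Let~$\dH E<\beta<h$. We must show that~$\mu(E)=0$, and by regularity we may assume that~$E$ is compact and non-empty. Atoms are open, any two of them are nested or disjoint, and a set of positive diameter lies in an atom of the same diameter. Hence, for every~$\eps>0$, there is a finite cover~$\C$ of~$E$ by disjoint atoms with~$\sum_{\sigma\in\C}|\sigma|^\beta\leq\eps$. Choose such a cover with the fewest atoms, and put
\begin{equation*}
u(\omega)=|\omega|^{-\beta}\sum_{\sigma\in\C,\ \sigma\subset\omega}|\sigma|^\beta.
\end{equation*}
Then~$u\leq1$. Indeed, an atom~$\omega$ with~$u(\omega)>1$ would contain at least two members of~$\C$, and replacing all the members inside~$\omega$ by~$\omega$ would give an admissible cover with fewer atoms. Directly from the definition,
\begin{equation*}
\sum_ju(\omega_j)\leq m^\beta u(\omega),\qquad u(\omega)\leq\eps|\omega|^{-\beta},\qquad u=1\text{ on }\C.
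\end{equation*}
Let~$U_\eps$ be the union of the atoms in~$\C$. Lemma~\ref{Weighted} yields
\begin{equation*}
\|\mu(U_\eps)\|\leq\sum_{\sigma\in\C}\|\mu(\sigma)\|\lesssim\eps^{1/q'}\|\mu(\T)\|+\sum_\omega\Delta(\omega)\min\big(1,\eps|\omega|^{-\beta}\big)^{1/q'}.
\end{equation*}
The right-hand side tends to zero with~$\eps$, by~\eqref{Tele} and dominated convergence. By minimality, each member of~$\C$ meets~$E$, so~$U_\eps$ lies between~$E$ and its closed~$\eps^{1/\beta}$-neighborhood. Therefore,~$\mu(E)=\lim_{\eps\to0}\mu(U_\eps)=0$.

Sharpness follows from Eggleston's example~\cite{Eggleston}, as in~\cite{ASW}. Take~$\pi\in P$ with~$H(\pi)=h\log m$ and a corresponding unit vector~$a$. Let~$\lambda=\pi^{\otimes\mathbb N}$ and~$\mu=\lambda a$. Then~$x_\omega=\lambda(\omega)\,\pi\otimes a\in X$, so~$\mu$ comes from a martingale in~$\W$. Let~$\omega^n(t)$ be the atom of~$\F_n$ that contains~$t$. By the strong law of large numbers, the set
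\begin{equation*}
S=\big\{t\in\T\;\big|\;-\tfrac1n\log_m\lambda(\omega^n(t))\to h\big\}
\end{equation*}
has~$\lambda(S)=1$. Let~$h<\gamma<\beta$. For every~$N$, the set~$S$ is covered by the atoms~$\omega\in\AF_n$,~$n\geq N$, with~$\lambda(\omega)\geq m^{-\gamma n}$. Generation~$n$ contains at most~$m^{\gamma n}$ such atoms, and~$\sum_{n\geq N}m^{(\gamma-\beta)n}\to0$ as~$N\to\infty$. Thus~$\dH S\leq h$, while~$\mu(S)=a\neq0$.\qed

\end{document}
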